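\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rm}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Generalized Nash spheres are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every homology $4$-sphere obtained by log transforms on Nash's four tori, with arbitrary multiplicities and directions, is diffeomorphic to $S^4$. We extend this to surfaces of every genus, and to Nash's construction with one half changed along an arbitrary circle-invariant link of tori.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $T_0^2$ be the punctured torus, and let $a,b,c,d$ be the circle factors of $T_0^2\times T_0^2$. Building on \cite{fs}, Nash \cite{n} obtained homotopy spheres $\Sigma_{p,q,r,s}$ from the double of $T_0^2\times T_0^2$ by log transforms on four tori: $a\times c$ and $b\times c$ in one half, $a\times c$ and $a\times d$ in the other. Akbulut \cite{a} and Tange \cite{t} independently proved, with handle diagrams, that these spheres are standard.

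The most general log transforms on the four tori kill the curves
\begin{equation}\label{slopes}
\begin{aligned}
&p\mu_1+x_1a+y_1c, &\qquad &q\mu_2+x_2b+y_2c,\\
&r\mu_3+x_3c+y_3a, & &s\mu_4+x_4d+y_4a,
\end{aligned}
\end{equation}
where the $\mu_i$ are the meridians. Nash's family is the case $x_i=\pm1$, $y_i=0$. We settle the general case: \emph{the result is diffeomorphic to $S^4$ if and only if it is a homology sphere, which happens exactly when $x_2x_4(x_1x_3-y_1y_3)=\pm1$.}

This is the genus one case of Theorem~\ref{main}, which allows the two factors to have any genus and most of the tori to be knotted. In higher genus the standard manifold is a connected sum of copies of $S^2\times S^2$. In Theorem~\ref{half} and Corollary~\ref{any} we keep one half as Nash had it and replace the two tori in the other half by any link of tori invariant under rotation along $a$, with any slopes. Every homotopy sphere that arises is again $S^4$. In particular, Nash's spheres stay standard when the gluing map is changed by any diffeomorphism of one factor. We do not settle arbitrary gluing maps; see Remark~\ref{open}.

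The proofs use no diagrams. We show that each of these manifolds comes from a union $E_+\cup_{T^3}E_-$ by surgery on circles. For a homology sphere of the form \eqref{slopes} this union is $S^1\times S^3$, and there is only one circle. Tange had recognized the subfamily $\Sigma_{p,q,0,s}$ as a surgery on a circle in $S^1\times S^3$, and Nash had noted that each half comes from a Dehn surgery times a circle. Trading log transforms for surgeries on circles is an idea of Moishezon \cite{m}; see also \cite{go,bs}.

\section{Log transforms and surgeries on circles}

Manifolds are smooth, compact and oriented, corners are rounded, and $I=[0,1]$. Let $T\subset X^4$ be a torus with neighborhood $\nu T\cong T^2\times B^2$ and meridian $\mu$. A \emph{slope} is a primitive class $v\in H_1(\partial\nu T)$, and $\bar v$ denotes its image in $H_1(T)$. The \emph{log transform with slope $v$} removes $\nu T$ and glues in $T^2\times B^2$ so that $v$ bounds the meridian disk. The result depends only on $\pm v$. The operation written $(a\times c,a,p)$ in \cite{a} has slope $p\mu\pm a$.

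We use two standard facts.
\begin{itemize}
\item[(F1)] Homotopic embedded circles in a $4$-manifold are isotopic, and each has two framings. Surgery on the boundary of an embedded disk adds a summand $S^2\times S^2$ for the framing induced by the disk, and a summand $S^2\tilde\times S^2$ for the other framing \cite[\S5.2]{gs}.
\item[(F2)] Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ \cite{gl}.
\end{itemize}
It follows that a circle generating $\pi_1(S^1\times S^3)$ has exterior $S^1\times B^3$, and that surgery on it with either framing gives $S^4$. The first lemma is also well known (compare \cite{z}).

\begin{Lem}\label{hopf}
Let $Z$ be a union of two copies of $T^2\times B^2$ along their boundaries. If $H_1(Z)$ is cyclic, then $Z\cong S^1\times S^3$.
\end{Lem}

\begin{proof}
We have $H_1(Z)=\Z^3/\langle v,w\rangle$, where $v,w\in H_1(T^3)$ are the two meridians. This group is infinite, so it is $\Z$, and $v,w$ extend to a basis of $\Z^3$. In the corresponding coordinates $Z=S^1\times(B^2\times S^1\cup S^1\times B^2)$.
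\end{proof}

The next lemma is a form of the light bulb trick. It lets a log transform cancel a round $1$-handle.

\begin{Lem}\label{cancel}
Let $K$ be a knot in a $3$-manifold which meets a $2$-sphere $S$ transversally in one point, and let $U$ be a regular neighborhood of $K\cup S$. Suppose that $U\times S^1\subset X^4$. Let $v$ be a slope on $K\times S^1$ with $\bar v=\pm[K]+y[S^1]$ for some $y\in\Z$. Then the log transform with slope $v$ is diffeomorphic to the result of cutting $X$ along $S\times S^1$ and capping off with two copies of $B^3\times S^1$. The diffeomorphism is the identity outside $U\times S^1$.
\end{Lem}

\begin{proof}
The manifold $U$ is $S^1\times S^2$ minus an open ball, with $K=S^1\times\{pt\}$. Putting the ball back turns $U\times S^1$ into $T^2\times S^2$, and our torus into $T^2\times\{pt\}$. The log transform of $T^2\times S^2$ is a union of two copies of $T^2\times B^2$. Its first homology $H_1(T^2)/\langle\bar v\rangle$ is infinite cyclic, generated by $[S^1]$. By Lemma~\ref{hopf} it is $S^1\times S^3$, and the core of the added $B^3\times S^1$ generates its fundamental group. Hence the log transform of $U\times S^1$ is $B^3\times S^1$.

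Cutting $U$ along $S$ and capping off gives a ball. So both manifolds in the statement arise by gluing $B^3\times S^1$ to $X-\Int(U\times S^1)$, and (F2) applies.
\end{proof}

The last lemma is Moishezon's \cite[Lemma 13]{m}. We prove the version that we need.

\begin{Lem}\label{moish}
Let $v$ be a slope on $T\subset X$ with $\bar v$ primitive. Perform the log transform with slope $v$, and then surger the old meridian $\mu$, framed by its normal disk in $X$. The result is diffeomorphic to a surgery of $X$ on a circle in $T$ representing $\bar v$.
\end{Lem}

\begin{proof}
Since $\bar v$ is primitive, we can write $\partial\nu T=S^1_\mu\times S^1_v\times S^1$. Divide the last circle into two arcs $I_1,I_2$, and let $E$ be the exterior of $T$. Surgery on $\{0\}\times S^1_v\times\{pt\}$ in $X=E\cup(B^2_\mu\times S^1_v\times S^1)$, with the product framing, gives
$$E\cup(B^2_\mu\times S^1_v\times I_1)\cup(S^1_\mu\times B^2_v\times I_2)\cup(B^2_\mu\times B^2_v\times\partial I_2).$$
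This is symmetric under exchanging $(\mu,I_1)$ with $(v,I_2)$. So it is also the surgery on $S^1_\mu\times\{0\}\times\{pt\}$ in $E\cup(S^1_\mu\times B^2_v\times S^1)$, with the product framing. Pushed out to $\partial E$, this circle becomes $\mu$, and its framing becomes the one induced by $B^2_\mu$.
\end{proof}

\section{Handlebody description of the double of $P\times Q$}\label{double}

Let $P$ and $Q$ be surfaces of genus $g\ge1$ and $h\ge1$ with connected boundary. Put
$$n=(2g-1)(2h-1)-1.$$
Choose curves $a_1,\dots,a_{2g}$ in $P$ so that $a_{2k-1}$ meets $a_{2k}$ once and there are no other intersections. Choose $c_1,\dots,c_{2h}$ in $Q$ in the same way, and put $a=a_1$, $b=a_2$, $c=c_1$, $d=c_2$. Write
$$P=A\cup B_2\cup\dots\cup B_{2g},\qquad Q=C\cup B'_2\cup\dots\cup B'_{2h}.$$
Here $A=S^1\times I$ and $C=I\times S^1$ are annuli with cores $a$ and $c$. Each $B_i$ is a band attached to $A$, which $a_i$ runs over once and the other curves miss. The bands $B'_j$ are similar. Let $\alpha_i$ and $\alpha'_j$ be the cocore arcs of the bands.

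The double of $P\times Q$ is $X=\partial(P\times Q\times[-1,1])$. We call $P\times Q\times\{1\}$ its \emph{upper half} and $P\times Q\times\{-1\}$ its \emph{lower half}. Links $L_+\subset\Int(P\times I)$ and $L_-\subset\Int(I\times Q)$ determine tori
$$L_+\times S^1\subset P\times C\times\{1\},\qquad S^1\times L_-\subset A\times Q\times\{-1\}.$$
From now on $\Sigma$ denotes the result of log transforms on all these tori, with any slopes. Note that $\chi(\Sigma)=\chi(X)=2n+2$. By squeezing $I$ towards its midpoint, we may assume that the lower tori miss $a_i\times Q$ for $i\ge3$, and that the upper tori miss $P\times c_j$ for $j\ge3$.

Define $3$-manifolds with torus boundary
\begin{align*}
Y_+&=\partial(P\times I\times[0,1])-\Int(A\times I\times\{0\}),\\
Y_-&=\partial(I\times Q\times[-1,0])-\Int(I\times C\times\{0\}).
\end{align*}
They contain $L_+$ and $L_-$ at the levels $1$ and $-1$. Let $E_+$ and $E_-$ be the results of performing the given log transforms in $Y_+\times S^1$ and in $S^1\times Y_-$. Both have boundary $\partial(A\times C)=T^3$.

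\begin{Prop}\label{structure}
The manifold $\Sigma$ is obtained from $Z=E_+\cup_{T^3}E_-$ by surgery on $n+1$ circles $\rho_{ij}$, where $2\le i\le 2g$ and $2\le j\le 2h$. Every $\rho_{ij}$ other than $\rho_{22}$ is null-homologous in $Z$. If $H_1(\Sigma)=0$, then the intersection form of $\Sigma$ is even.
\end{Prop}

\begin{proof}
Put
$$R=(P\times C)\cup(A\times Q),\qquad D=\partial(R\times[-1,1]).$$
The product $P\times Q$ is $R$ with the $2$-handles $B_i\times B'_j$ attached. So $X$ is obtained from $D$ by surgery on their attaching circles $\rho_{ij}\subset\partial R\times\{0\}$. The tori lie in $\Int R\times\{\pm1\}$, away from these surgeries. It therefore suffices, for the first claim, to identify the log transform of $D$ with $Z$.

Consider the $5$-manifold
$$V=(P\times C\times[0,1])\cup(A\times Q\times[-1,0]),$$
whose two pieces meet in $A\times C\times\{0\}$. Its boundary is $(Y_+\times S^1)\cup(S^1\times Y_-)$. We get $R\times[-1,1]$ from $V$ by adding first the pieces $B_i\times C\times[-1,0]$, and then the pieces $A\times B'_j\times[0,1]$. Each piece has the form $B^3\times(\text{annulus})$ and is attached along $B^2\times(\text{annulus})$, where $B^2$ is a disk in $\partial B^3$. Thus it is an external collar on a part of the boundary, and this part misses the tori. Absorbing the collars gives a diffeomorphism $D\to\partial V$ which is the identity near the tori. This proves the first claim.

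For $(i,j)\ne(2,2)$ let $F_{ij}$ be the torus $a_i\times c_j$, placed in the lower half if $i\ge3$ and in the upper half otherwise. It misses all the surgery tori. It runs once over the handle $B_i\times B'_j$ and over no other. Removing the core of that handle from $F_{ij}$ leaves a surface in $Z$ whose boundary is isotopic to $\rho_{ij}$. So $\rho_{ij}$ is null-homologous.

Finally, the spheres $S_{ij}=\partial(\alpha_i\times\alpha'_j\times[-1,1])$ are disjoint, have square zero, and miss the surgery tori. We have $F_{ij}\cdot F_{ij}=0$, and $F_{ij}\cdot S_{kl}$ is $\pm1$ for $(k,l)=(i,j)$ and zero otherwise. Hence the $2n$ classes $F_{ij},S_{ij}$ with $(i,j)\ne(2,2)$ have an even unimodular intersection matrix. If $H_1(\Sigma)=0$, then $H_2(\Sigma)$ is free of rank $\chi(\Sigma)-2=2n$, and these classes are a basis.
\end{proof}

Below, $\#^n(S^2\times S^2)$ means $S^4$ when $n=0$.

\begin{Prop}\label{criterion}
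If $E_+\cong E_-\cong T^2\times B^2$ and $H_1(\Sigma)=0$, then $\Sigma\cong\#^n(S^2\times S^2)$.
\end{Prop}

\begin{proof}
Since $H_1(\Sigma)=0$, the circles $\rho_{ij}$ generate $H_1(Z)$. By Proposition~\ref{structure}, $\rho_{22}$ alone generates it. Lemma~\ref{hopf} gives $Z\cong S^1\times S^3$, and surgery on $\rho_{22}$ turns this into $S^4$. By (F1), the other $n$ surgeries give a connected sum of $n$ $S^2$-bundles over $S^2$. The bundles are trivial because the intersection form is even.
\end{proof}

\section{Generalized Nash spheres are standard}

Call a link $L_+=K_1\cup\dots\cup K_{2g}$ \emph{basic} if $K_1=a\times\{t\}$ for some $t$, and for each $i\ge2$ the disk $\alpha_i\times I$ meets $L_+$ transversally in a single point, which lies on $K_i$. The components $K_2,\dots,K_{2g}$ may be knotted, and may link each other and $K_1$. Basic links $L_-=K'_1\cup\dots\cup K'_{2h}$ are defined in the same way, with $K'_1=\{t\}\times c$. For example, the curves $a_i$ placed at distinct levels form a basic link. Nash's four tori are this example in both halves, with $g=h=1$.

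Given slopes $v_i$ on the upper tori and $v'_j$ on the lower tori, write
$$\bar v_i=x_i[K_i]+y_ic,\qquad \bar v'_j=x'_j[K'_j]+y'_ja,$$
and put
$$\Delta=(x_1x'_1-y_1y'_1)\prod_{i\ge2}x_i\prod_{j\ge2}x'_j.$$
The coefficients of the meridians do not enter $\Delta$.

\begin{Thm}\label{main}
Let $L_+$ and $L_-$ be basic links, with arbitrary slopes. The following are equivalent:
\begin{enumerate}
\item[(a)] $H_1(\Sigma)=0$;
\item[(b)] $\Delta=\pm1$;
\item[(c)] $\Sigma$ is diffeomorphic to $\#^n(S^2\times S^2)$.
\end{enumerate}
In particular, every homology sphere obtained by log transforms on Nash's four tori is diffeomorphic to $S^4$.
\end{Thm}

\begin{proof}
We have $H_1(X)=H_1(P)\oplus H_1(Q)$. The classes $[K_i]$ are a basis of $H_1(P)$, since $[K_i]=\pm a_i$ modulo $a$ for $i\ge2$. The intersection form of $P$ is unimodular, so there are classes $k_i$ with $k_i\cdot[K_l]=\delta_{il}$. The class $k_i\times d$ in the upper half has intersection number $\pm1$ with $K_i\times S^1$ and $0$ with all the other tori. So the meridian of $K_i\times S^1$ is null-homologous in the exterior of the tori. The same holds for the lower meridians. Therefore
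$$H_1(\Sigma)=\bigl(H_1(P)\oplus H_1(Q)\bigr)/\langle\bar v_i,\bar v'_j\rangle .$$
In the basis $[K_i],[K'_j]$ this presentation is block triangular, with determinant $\pm\Delta$. Hence (a) and (b) are equivalent. Clearly (c) implies (a).

Assume (a) and (b). Then $x_i=\pm1$ for $i\ge2$. For these $i$, the sphere
$$S_i=\partial(\alpha_i\times I\times[0,1])\subset \Int Y_+$$
meets $L_+$ in one point, which lies on $K_i$. The sets $K_i\cup S_i$ are disjoint from each other and from $K_1$. So we can apply Lemma~\ref{cancel} to each of them. It shows that $E_+$ is a log transform of $Y'\times S^1$ along $K_1\times S^1$, where $Y'$ is $Y_+$ cut along all the $S_i$ and capped off with balls.

The arcs $\alpha_i$ cut $P$ into an annulus $A'$ with core $a$. Thus
$$Y'=\partial(A'\times I\times[0,1])-\Int(A\times I\times\{0\}).$$
This is the double of a solid torus, minus a neighborhood of the core of one half. So $Y'$ is a solid torus, and $K_1$ is its core. Any log transform on the core of $T^2\times B^2$ gives $T^2\times B^2$, hence $E_+\cong T^2\times B^2$. By symmetry $E_-\cong T^2\times B^2$, and Proposition~\ref{criterion} gives (c).
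\end{proof}

Proposition~\ref{criterion} also applies to halves made from knots. Embed $P\times I$ in $S^3$, so that $P$ is a Seifert surface, and let $M$ be the closure of the complement. Replace $P\times C=(P\times I)\times S^1$ by $M\times S^1$ in the upper half. We call the result the \emph{Seifert half} of the embedding. It is covered by Section~\ref{double}, because $M$, suitably oriented, is obtained from $P\times I$ by Dehn surgery on a link. An embedding of $I\times Q$ gives a lower Seifert half in the same way.

Nash's upper half $X_{p,q}$ is of this kind. It comes from integral surgeries on $a$ and $b$, and these turn the double $\#^2(S^1\times S^2)$ of $P\times I$ into $S^3$. The same is true of his lower half $X^{r,s}$.

\begin{Cor}\label{seifert}
A union $\Sigma$ of two Seifert halves has $H_1(\Sigma)=0$. If the curves $a\subset P$ and $c\subset Q$ are unknotted in $S^3$, then $\Sigma\cong\#^n(S^2\times S^2)$.
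\end{Cor}

\begin{proof}
For a curve $\gamma\subset P$, let $\gamma^\pm\subset\partial M$ be its two push-offs. The band $B'_2$ joins the two boundary circles of $C$, so $\gamma^+$ and $\gamma^-$ are homologous in the upper half. The classes $\gamma^+-\gamma^-$ generate $H_1(M)$, since a Seifert matrix minus its transpose is unimodular. So $H_1(M)$ and $H_1(P)$ map to zero in the first homology of the upper half, and that group is generated by $H_1(Q)$. Symmetrically, $H_1(Q)$ maps to zero in the first homology of the lower half, which is generated by $H_1(P)$. Hence $H_1(\Sigma)=0$.

By construction $E_+=(S^3-\Int\nu a)\times S^1$ and $E_-=S^1\times(S^3-\Int\nu c)$. If $a$ and $c$ are unknotted, Proposition~\ref{criterion} applies.
\end{proof}

\section{Changing one half arbitrarily}

Now let $g=h=1$. The upper tori are Nash's tori $T_1=a\times c'$ and $T_2=b\times c''$, where $c'$ and $c''$ are disjoint parallels of $c$ in $C$. The lower link $L_-$ and its slopes are arbitrary. Let $W$ be the result of performing only the lower log transforms in
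$$\partial(A\times Q\times[-1,1])=S^1\times\#^2(S^1\times S^2).$$
Note that $W$ contains $T_1$.

\begin{Thm}\label{half}
Suppose that $T_2$ has slope $q\mu_2\pm b$, and that $T_1$ has a slope $v$ with $\bar v$ primitive. Then $\Sigma$ is obtained from $W$ by surgery on a circle in $T_1$ representing $\bar v$.
\end{Thm}

\begin{proof}
Let $R$ and $D$ be as in the proof of Proposition~\ref{structure}, and let $\rho=\rho_{22}$. Let $D_2$ be the log transform of $D$ along $T_2$ alone.

The sphere $S=\partial(\alpha_2\times I\times[-1,1])$ gives a hypersurface $S\times S^1\subset D$ which meets $T_2$ in one circle and misses the other tori. By Lemma~\ref{cancel}, $D_2$ is the double of the manifold obtained by cutting $R$ along $\alpha_2\times C$. That manifold is $A\times Q$ with two external collars attached. So there is a diffeomorphism
$$D_2\cong\partial(A\times Q\times[-1,1])$$
which is the identity near $T_1$ and near the lower tori. Let $O\subset D_2$ be the exterior of $T_1$ and the lower tori.

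We claim that $\rho$ is isotopic in $O$ to the meridian $\mu_1$ of $T_1$, up to orientation. Let $b'$ be a parallel copy of $b$. The torus $b'\times d$ in the upper half misses $T_2$, meets $T_1$ once, and runs once over the handle $B_2\times B'_2$. Remove from it the core of this handle and a small disk around the intersection point. What remains is a twice punctured torus $F\subset O$, whose boundary circles are isotopic to $\rho$ and $\mu_1$.

The surface $F$ contains the nonseparating curve $b'\times(d\cap c'')$, which is the longitude $b$ of $T_2$. After the log transform on $T_2$, this curve is homotopic in $O$ to $\mu_2^{\mp q}$. But $\mu_2$ bounds a disk in $O$, namely a punctured copy of $S\times\{pt\}$. So a nonseparating curve of $F$ is null-homotopic in $O$. The two boundary circles of $F$ are therefore freely homotopic in $O$, up to orientation, and the claim follows from (F1).

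Next we find the framing that this isotopy gives to $\mu_1$. Surgery on $\rho$ in $D_2$ produces the log transform $X_2$ of $X$ along $T_2$. The manifold $X$ is spin, as it bounds $P\times Q\times[-1,1]$. Since $b\ne0$ in $H_1(X;\Z/2)$, we can choose its spin structure to be the bounding one on the curve $q\mu_2\pm b$. This spin structure extends over $X_2$. So $X_2$ has no summand $S^2\tilde\times S^2$, and by (F1) the framing of $\mu_1$ is the one induced by its normal disk.

Thus $\Sigma$ is obtained from $W$ by the log transform on $T_1$ followed by surgery on $\mu_1$ with this framing. Lemma~\ref{moish} finishes the proof.
\end{proof}

We will use the following theorem of Fintushel and Pao \cite{f,p}, which Perelman's proof of the Poincar\'e conjecture made unconditional (see the introduction of \cite{c}). \emph{A closed simply connected smooth $4$-manifold with a nontrivial smooth circle action is diffeomorphic to a connected sum of copies of $S^4$, $\pm\mathbb{CP}^2$ and $S^2\times S^2$.}

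\begin{Cor}\label{any}
Let the upper half of $\Sigma$ be Nash's $X_{p,q}$.
\begin{enumerate}
\item[(a)] For every lower link and all slopes on it, if $\Sigma$ is simply connected then $\Sigma\cong S^4$.
\item[(b)] Suppose that the lower log transforms are $S^1$ times Dehn surgeries, and let $N$ be the result of these Dehn surgeries in the double of $I\times Q$. Then $\Sigma$ is a surgery of $S^1\times N$ on $S^1\times\{pt\}$. In particular $\pi_1(\Sigma)=\pi_1(N)$.
\item[(c)] If the lower half is the Seifert half of any genus one surface in $S^3$, then $\Sigma\cong S^4$. In particular,
$$X_{p,q}\cup_{1\times\psi}-X^{r,s}\cong S^4$$
for all $p,q,r,s$ and every diffeomorphism $\psi$ of $T^2_0$.
\end{enumerate}
\end{Cor}

\begin{proof}
Theorem~\ref{half} applies with $\bar v=\pm a$.

(a) Rotation of $A$ acts on $\partial(A\times Q\times[-1,1])$ and preserves the lower tori. It acts by translations on the boundaries of their neighborhoods. We may take the regluing maps to be linear, so the action extends over $W$. The surgery circle $a\times\{pt\}\subset T_1$ is a free orbit. In the two framings of its neighborhood $S^1\times B^3$, the action is $t(z,x)=(tz,x)$ or $t(z,x)=(tz,\theta_tx)$, where $\theta_t$ is rotation about an axis. Both formulas extend over $B^2\times S^2$. So $\Sigma$ has a nontrivial smooth circle action. If $\Sigma$ is simply connected, then $b_2(\Sigma)=0$ because $\chi(\Sigma)=2$, and the theorem of Fintushel and Pao gives $\Sigma\cong S^4$.

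(b) In this case $W=S^1\times N$, and the surgery circle is $S^1\times\{pt\}$.

(c) Here $N=S^3$, so $\Sigma\cong S^4$ by (b). Regluing by $1\times\psi$ replaces the lower link by its image under $\psi$. This does not change $N$, since $\psi$ induces a diffeomorphism of the double of $I\times Q$.
\end{proof}

\begin{Rm}
Simple connectivity cannot be weakened to $H_1(\Sigma)=0$ in Corollary~\ref{any}(a). Take Nash's lower link with $|r|=|s|=1$, and add a curve parallel to $\partial Q$ with coefficient $1/l$, where $l\ne0$. Then $N$ is the $1/l$ surgery on a trefoil or on the figure eight knot. By (b), $\Sigma$ is a homology sphere with nontrivial fundamental group. The extra torus lies in a parallel copy of $\partial(P\times Q)$, and its log transform has multiplicity one. So this $\Sigma$ is just $X_{p,q}\cup -X^{r,s}$ with a different gluing map.
\end{Rm}

\begin{Rm}\label{open}
We have not proved that every homotopy sphere $X_{p,q}\cup_f -X^{r,s}$ is standard, for an arbitrary gluing map $f$. Here is a family on which to test this. Let $p,q,r,s=\pm1$, and let $f=\varphi\times\psi$ be any product map. The upper half is then a $P$-bundle over $Q$ with trivial monodromy along $c$, and the lower half is a $Q$-bundle over $P$. The nontrivial monodromies are those of genus one fibered knots in $S^3$.

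The images $G_P$ and $G_Q$ of $\pi_1(P)$ and $\pi_1(Q)$ are normal subgroups which generate $G=\pi_1(\Sigma)$. Killing $G_P$ makes the lower monodromy act trivially, so $G/G_P$ is a quotient of $\pi_1(S^3)$. Hence $G=G_P$, and likewise $G=G_Q$. Since $c$ commutes with $G_P$, it is central, so $G=G_Q=\langle c,d\rangle$ is abelian. By Corollary~\ref{seifert}, $G$ is trivial.

Thus all these manifolds are homotopy spheres. They are standard when $\varphi$ or $\psi$ is the identity, by Corollary~\ref{any} and symmetry, and when $a$ and $c$ are unknotted curves on the two fiber surfaces, by Corollary~\ref{seifert}. We do not know whether they are always standard.
\end{Rm}

\end{document}
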